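\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[An Integral Test for First-Order Depinning]
{When the Ivy Falls All at Once: An Integral Test for First-Order Depinning with Quenched Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A polymer, modeled by the trajectory of a Markov chain, receives a reward $u+V_i$ when its $i$th monomer lies at the site 0, the $V_i$ being i.i.d.\ with mean 0. We determine whether the contact fraction jumps at the quenched critical point, for every excursion length distribution and every disorder distribution with finite variance. Let $e^{-\Phi(n)}$ be the tail of the excursion length, conditioned to be finite if the chain is transient and with its exponential factor removed if the chain is recurrent. The transition is discontinuous if and only if $\sum_n n^{-1}\exp(-c\,\Phi(n)^2/n)<\infty$ for some $c$. For regular tails the dividing line is therefore $\Phi(n)\asymp\sqrt{n\log\log n}$, at every temperature. The test fails for every disorder whose positive part has infinite variance. Earlier results covered power-law tails, transient chains with exponential tails, and tails of the form $\exp(-n^\zeta)$. We also show that the quenched and annealed critical points differ whenever the annealed transition is discontinuous.
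\end{abstract}
\maketitle

\section{Introduction} \label{S:intro}
Quenched disorder can turn a first-order phase transition into a continuous one. According to Imry and Ma \cite{IM75}, this should happen when the fluctuations of the disorder in a large region can pay for changing the phase there. Aizenman and Wehr \cite{AW90} proved this for a wide class of spin systems. In this paper we find the exact point at which the fluctuations become sufficient in the pinning model for a polymer.

The polymer is the trajectory of an aperiodic Markov chain $\{X_i\}$ with law $P^X$, started at a site 0. At inverse temperature $\beta$, a trajectory $x_{[0,N]}$ has Gibbs weight
\begin{equation} \label{E:weight}
  \exp\left(\beta\sum_{i=1}^N (u+V_i)\one_{\{x_i=0\}}\right)P^X(x_{[0,N]}),
\end{equation}
where the $V_i$ are i.i.d.\ with mean 0. The \emph{contact fraction}, the limiting proportion of monomers at 0, is positive when $u$ exceeds a critical value, and the question is whether it jumps at that value. The chain enters only through its first return time $E_1\le\infty$ to 0. Without disorder the answer depends on whether a suitably normalized excursion has finite mean (\cite{AS06}, \cite{Al06}).

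With disorder, three kinds of tails have been treated. For power-law tails Giacomin and Toninelli \cite{GT06} proved that the transition is continuous. Their assumptions on the disorder were weakened in \cite{CdH13} and \cite{GZ25}. For transient chains whose finite excursions have exponential tails, Alexander \cite{Al06} proved that with Gaussian disorder the transition is discontinuous; see also \cite{GT07}. He left open the order of the transition for recurrent chains in which the subexponential factor of $P^X(E_1=n)$ decays faster than every power.

The closest earlier work is that of Lacoin \cite{La17}, who took
\begin{equation} \label{E:stretched}
  P^X(E_1=n)\sim c\exp(-n^\zeta),\qquad 0<\zeta<1.
\end{equation}
He showed that the transition is discontinuous for $\zeta>1/2$, provided convex Lipschitz functions of the disorder have dimension-free Gaussian concentration. For Gaussian disorder he showed that it is continuous for $\zeta<1/2$, and also for $\zeta=1/2$ if the excursion law is log-convex. This identifies the critical power. It does not locate the threshold, since the union bound used for $\zeta>1/2$ loses a factor $\sqrt{\log n}$, and it does not cover irregular tails.

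We give a necessary and sufficient condition for a discontinuous transition. It applies to every chain, transient or recurrent, and requires of the disorder only a finite variance. The condition resembles Kolmogorov's test in the law of the iterated logarithm. For example, if
\begin{equation} \label{E:example}
  P^X(E_1=n)=\exp\left(-(1+o(1))\sqrt n\,(\log\log n)^\kappa\right),
\end{equation}
then the transition is discontinuous exactly when $\kappa\ge1/2$.

The main theorem of \cite{Al06} also asserts that the quenched critical point is strictly larger than the annealed one. Such a shift is now known for regularly varying tails with finite mean (\cite{DGLT09}, \cite{AZ09}; see \cite{BL18} for the marginal case, where the mean is infinite) and for \eqref{E:stretched} \cite{La17}. We prove it for all normalized excursion laws with finite mean, which is to say whenever the annealed transition is discontinuous.

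A heuristic for our condition can be given in terms of the picture in \cite{Al06} of a vine clinging to a ceiling. Suppose it costs $\Phi(n)$ to detach a stretch of length $n$. At the critical point the free energy of an attached stretch is roughly 0, with fluctuations of order $\sqrt n$. The stretch therefore detaches with probability about $\exp(-c\,\Phi(n)^2/n)$. A given monomer runs this risk once at each dyadic scale, and can stay attached only if the risks are summable. The constant $c$ is not fixed, however. As parts of the vine come loose it feels less of the disorder, and $c$ grows. If the sum converges for some $c$, the erosion should stop when that value is reached, leaving a positive contact fraction. If the sum diverges for every $c$, it should never stop. This suggests why the temperature plays no role in the answer.

\section{Results} \label{S:results}
Probability and expectation for the disorder are written $\PP$ and $\EE$. Throughout, $\beta>0$, and $V_1$ is integrable, has mean 0, and is not a.s.\ equal to 0. Let $Z_N^{\{V_i\}}(\beta,u)$ be the sum of the weights \eqref{E:weight}. The quenched free energy is the a.s.\ constant limit
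\[
  f^q(\beta,u)=\lim_N\frac1{\beta N}\log Z_N^{\{V_i\}}(\beta,u).
\]
It is convex in $u$, and we take its right derivative $C^q(\beta,u)$ as the contact fraction. The quenched critical point is
\[
  u_c^q(\beta)=\inf\{u:C^q(\beta,u)>0\}.
\]
The transition is \emph{discontinuous} if $u_c^q(\beta)>-\infty$ and $C^q(\beta,u_c^q(\beta))>0$. The annealed quantities $f^a,C^a,u_c^a$ are defined in the same way from the expectation of \eqref{E:weight}. If $M_V(\beta)=\EE e^{\beta V_1}$ is infinite we put $u_c^a(\beta)=-\infty$.

Following \cite{Al06}, let $b_E$ be the supremum of those $b\ge0$ for which $P^X(E_1=n)=O(e^{-bn})$. Put
\[
  b_*=\begin{cases}b_E&\text{if the chain is recurrent,}\\0&\text{if it is transient,}\end{cases}
  \qquad M_*=\sum_{1\le n<\infty}P^X(E_1=n)e^{b_*n}.
\]
If $b_*$ or $M_*$ is infinite there is no transition to discuss. Indeed, the free energy $f$ of the system without disorder is then strictly increasing on $\RR$ (\cite{Al06}, Theorem 2.3(i)), and
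\[
  f(\beta,u)\le f^q(\beta,u)\le f(\beta,u/2)+\EE(V_1+u/2)^+,
\]
the first inequality being Jensen's. Thus the convex function $f^q(\beta,\cdot)$ lies strictly above its limit at $-\infty$, so $u_c^q(\beta)=-\infty$. \emph{We assume from now on that $b_*$ and $M_*$ are finite}, as is automatic for transient chains.

Define a probability distribution $K$ on the positive integers, and its tail exponent $\Phi$, by
\begin{equation} \label{E:Kdef}
  K(n)=\frac{P^X(E_1=n)e^{b_*n}}{M_*},\qquad
  \Phi(n)=-\log\sum_{j\ge n}K(j)\in[0,\infty].
\end{equation}
For a recurrent chain $K$ is the ``loosened'' excursion law of \cite{Al06}. For a transient chain it is the law of $E_1$ given $E_1<\infty$. Our test concerns the series
\begin{equation} \label{E:test}
  \sum_{n\ge1}\frac1n\exp\left(-\frac{c\,\Phi(n)^2}{n}\right),\qquad 0<c<\infty.
\end{equation}

\begin{theorem} \label{T:main}
Suppose that $\EE V_1^2<\infty$. Then for every $\beta>0$, the quenched transition is discontinuous if and only if the series \eqref{E:test} converges for some $c$.
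\end{theorem}

When the series diverges for every $c$, the contact fraction thus tends to 0 as $u$ decreases to $u_c^q(\beta)$, which may be $-\infty$. Applied to recurrent chains, the theorem settles the question left open in \cite{Al06}. The necessity of the condition does not use the variance.

\begin{theorem} \label{T:necessary}
Suppose that the quenched transition is discontinuous for some $\beta>0$. Then, with no assumption on the variance,
\begin{itemize}
\item[(i)] the series \eqref{E:test} converges for some $c$;
\item[(ii)] if $\EE(V_1^+)^2=\infty$, it converges for every $c$.
\end{itemize}
\end{theorem}

If $\Phi(n)\asymp\sqrt{n\log\log n}$, the series converges for large $c$ and diverges for small $c$. By (ii), Theorem \ref{T:main} is therefore false for \emph{every} disorder with $\EE(V_1^+)^2=\infty$. We have not decided whether it remains true when only the negative part of $V_1$ has infinite variance. Nor do we estimate the size of the jump, or the critical exponent in the continuous case; for \eqref{E:stretched} bounds on both are given in \cite{La17}.

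When $M_V(\beta)<\infty$, the annealed transition is discontinuous exactly when $K$ has finite mean (\cite{AS06}; \cite{Al06}, Theorem 2.3). This holds in particular when \eqref{E:test} converges for some $c$.

\begin{theorem} \label{T:shift}
Suppose that $\sum_n nK(n)<\infty$ and $M_V(\beta)<\infty$. Then $u_c^a(\beta)<u_c^q(\beta)$.
\end{theorem}

We record two special cases.

\begin{corollary} \label{T:cases}
\begin{itemize}
\item[(i)] Suppose that $\EE V_1^2<\infty$ and that, for large $n$, $\Phi(n)^2/n$ is within constant factors of a monotone sequence. Then the quenched transition is discontinuous if and only if
\[
  \liminf_n\frac{\Phi(n)}{\sqrt{n\log\log n}}>0.
\]
\item[(ii)] Suppose that the chain is transient with $b_E>0$. Then for every $\beta>0$, and with no assumption on the variance, the quenched transition is discontinuous and $u_c^a(\beta)<u_c^q(\beta)$.
\end{itemize}
\end{corollary}

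Part (i) covers \eqref{E:stretched} and \eqref{E:example}. Its regularity hypothesis cannot be dropped. If $K$ is supported on 1 and a sparse sequence $n_j$ of powers of 2, with $K(n_j)=\exp(-\sqrt{jn_j})$, then \eqref{E:test} converges however fast the $n_j$ grow. Part (ii) is the quenched part of the main theorem of \cite{Al06}, without the Gaussian assumption. The discontinuity there comes from the simple convexity mechanism already found in \cite{Al06} and \cite{GT07}.

\section{Proofs} \label{S:proofs}
We first reduce to a system pinned at both ends. We then prove in turn the sufficiency in Theorem \ref{T:main}, Theorem \ref{T:necessary} (which contains the necessity), Theorem \ref{T:shift} and the corollary.

Extend the disorder to an i.i.d.\ sequence indexed by $\ZZ$, and put $\omega_i=\beta V_i$ and $h=\beta u+\log M_*$. For integers $x<y$ let
\[
  Z_{x,y}=\sum_{j\ge1}\ \sum_{x=t_0<\dots<t_j=y}\ \prod_{i=1}^jK(t_i-t_{i-1})e^{h+\omega_{t_i}},
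\]
let $Z_{x,x}=1$, and let $Y_{x,y}=\log Z_{x,y}$. When $Z_{x,y}>0$, these weights define a Gibbs measure $\mu_{x,y}$ on contact sets $\tau=\{t_0,\dots,t_j\}$, with expectation $\langle\cdot\rangle_{x,y}$. In that case $Y_{x,y}$ is a convex function of $\omega_{x+1},\dots,\omega_y$, with partial derivatives $\mu_{x,y}(i\in\tau)$. By aperiodicity there is an $n_0\ge1$ such that $Z_{x,y}>0$ whenever $y-x\ge n_0$. We have
\begin{equation} \label{E:super}
  Y_{x,z}\ge Y_{x,y}+Y_{y,z},\qquad x\le y\le z,
\end{equation}
and, since $K$ is a probability distribution,
\begin{equation} \label{E:crude}
  Y_{x,y}\le\sum_{x<i\le y}(\omega_i+h)^+.
\end{equation}
Write $e_n=e_n(h)=\EE Y_{0,n}$. Kingman's theorem, applied along multiples of $n_0$ and combined with \eqref{E:super}, gives
\[
  F(h):=\sup_n\frac{e_n}n=\lim_n\frac{e_n}n=\lim_n\frac{Y_{0,n}}n\quad\text{a.s.}
\]
The function $F$ is finite, convex and nondecreasing. The mean contact density $\rho_n(h)=n^{-1}\EE\langle|\tau|-1\rangle_{0,n}$ equals $e_n'(h)/n$, so by convexity
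\begin{equation} \label{E:density}
  F'(h-)\le\liminf_n\rho_n(h)\le\limsup_n\rho_n(h)\le F'(h+).
\end{equation}
Let $h_c=\inf\{h:F(h)>0\}$. The following reduction is essentially contained in \cite{Al06} and \cite{GT07}.

\begin{lemma} \label{L:reduce}
We have $\beta f^q(\beta,u)=\max(F(h),0)-b_*$ and
\[
  h_c=\beta u_c^q(\beta)+\log M_*\le0.
\]
The transition is discontinuous if and only if $h_c>-\infty$ and $F'(h_c+)>0$. If $h_c>-\infty$, then $e_n(h_c)\le0$ for all $n$ and $e_n(h_c)=o(n)$.
\end{lemma}

\begin{proof}
Decomposing according to the last contact gives
\[
  e^{b_*N}Z_N^{\{V_i\}}(\beta,u)=\sum_{n=0}^NZ_{0,n}\,e^{b_*(N-n)}P^X(E_1>N-n).
\]
The factors $e^{b_*m}P^X(E_1>m)$ are bounded, so the growth rate of the sum is at most $\max(F,0)$. The term $n=N$ shows that it is at least $F$. For a transient chain the term $n=0$ shows that it is at least 0. For a recurrent chain $F(h)\ge\limsup_nn^{-1}(h+\log K(n))=0$, by the definition of $b_E$. This proves the formula.

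By \eqref{E:crude}, the convex function $\max(F,0)$ tends to 0 at $-\infty$. It therefore has positive slope wherever it is positive, which identifies $h_c$. Without disorder, the solution of $\sum_nK(n)e^{-nF}=e^{-h}$ is positive for $h>0$, so Jensen's inequality gives $h_c\le0$. If $h_c$ is finite then $F(h_c)=0$ by continuity, and the remaining statements follow.
\end{proof}

It is convenient to put the test in dyadic form. Let $g_k=\Phi(2^k)^2/2^k$ for $k\ge0$. Since $\Phi$ is nondecreasing,
\[
  g_k/2\le\Phi(n)^2/n\le2g_{k+1}\quad\text{for }2^k\le n<2^{k+1}.
\]
Hence \eqref{E:test} converges for some $c$, or for every $c$, exactly when the same is true of
\begin{equation} \label{E:dyadic}
  \sum_ke^{-cg_k}.
\end{equation}

From here to the end of the proof of Theorem \ref{T:main} we assume that $\sigma^2=\EE\omega_0^2<\infty$ and that \eqref{E:dyadic} converges for some $c$. In particular $\Phi(n)/\sqrt n\to\infty$. Lemmas \ref{L:criterion} and \ref{L:mean} show that $e_n(h_c)=O(\sqrt n)$. Lemma \ref{L:LIL} shows that if the transition were continuous, the downward fluctuations of $Y_{0,n}$ would eventually be much smaller than $\Phi(n)$. Long excursions would then be too costly for the contact density to vanish. The observation that a low contact density reduces the fluctuations is due to Lacoin \cite{La17}.

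We use the Efron--Stein inequality (\cite{BLM13}, Theorem 3.1). If $U$ is a square-integrable function of finitely many $\omega_i$, and $U^{(i)}$ is obtained by replacing $\omega_i$ with an independent copy $\omega_i'$, then
\begin{equation} \label{E:ES}
  \Var U\le\sum_i\EE\big((U-U^{(i)})^+\big)^2=\frac12\sum_i\EE(U-U^{(i)})^2.
\end{equation}
Let $\mL_n$ be the class of real functions which depend on at most $n$ of the $\omega_i$ and are 1-Lipschitz in each. It contains every finite $Y_{x,y}$ with $y-x\le n$. Maxima and minima preserve the Lipschitz property, as do sums of functions of disjoint sets of sites. By \eqref{E:ES}, $\Var U\le n\sigma^2$ for $U\in\mL_n$. Consequently
\begin{equation} \label{E:max}
  \EE\max_{i\le j}U_i\le\max_{i\le j}\EE U_i+\sigma\sqrt{jn}\quad\text{for }U_1,\dots,U_j\in\mL_n.
\end{equation}

Fix $A=2000\sigma$ and define
\[
  G_n=\max_{0\le x\le y\le n}\left(Y_{x,y}-A\sqrt x-A\sqrt{n-y}\right)\in\mL_n.
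\]

\begin{lemma} \label{L:criterion}
We have $h_c>-\infty$, and at $h=h_c$,
\[
  \EE G_n\ge-10\sigma\sqrt n\quad\text{for all large }n.
\]
\end{lemma}

\begin{proof}
We claim there is an $n_1$ such that for $h\le1$ and $n\ge n_1$,
\begin{equation} \label{E:double}
  \EE G_n\le-10\sigma\sqrt n\quad\text{implies}\quad\EE G_{2n}\le-10\sigma\sqrt{2n}.
\end{equation}
Let $G_n'$ be the translate of $G_n$ to $[n,2n]$, and consider the term of $G_{2n}$ indexed by $(x,y)$. If $y\le n$ then $\sqrt{2n-y}-\sqrt{n-y}\ge0.4\sqrt n$, so the term is at most $G_n-0.4A\sqrt n$. If $x\ge n$ it is likewise at most $G_n'-0.4A\sqrt n$. If $x<n<y$ then
\[
  Z_{x,y}=\sum_{x\le x'\le n<y'\le y}Z_{x,x'}K(y'-x')e^{h+\omega_{y'}}Z_{y',y},
\]
a sum of at most $2n^2$ terms. Since $\Phi(j)/\sqrt j\to\infty$, there is a $C_1\ge1$ with $K(j)\le C_1e^{-2A\sqrt j}$ for all $j$. Hence
\[
  K(y'-x')\le C_1\exp\left(-A\sqrt{n-x'}-A\sqrt{y'-n}\right).
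\]
In this case the term is therefore at most $G_n+G_n'+W_n$, where
\[
  W_n=1+\log(2C_1n^2)+\max_{n<i\le2n}|\omega_i|.
\]
Combining the three cases,
\[
  G_{2n}\le W_n+\max\left(G_n+G_n',\ G_n-0.4A\sqrt n,\ G_n'-0.4A\sqrt n\right).
\]
Choose $n_1$ so that $\EE W_n\le2\sigma\sqrt n$ for $n\ge n_1$. Under the hypothesis of \eqref{E:double}, inequality \eqref{E:max} gives
\[
  \EE G_{2n}\le(2-20+\sqrt6)\sigma\sqrt n\le-10\sigma\sqrt{2n},
\]
as claimed.

Since $Y_{0,n}\le G_n$, iterating \eqref{E:double} shows that its hypothesis, for a single $n\ge n_1$, implies $F(h)\le0$. As $h\to-\infty$ with $n$ fixed, $G_n$ decreases to $-A\sqrt n$, so the hypothesis holds for very negative $h$. Thus $h_c>-\infty$. If $\EE G_n<-10\sigma\sqrt n$ at $h_c$ for some $n\ge n_1$, then by continuity the same holds at some $h\in(h_c,1]$. This is impossible, since $F(h)>0$ there.
\end{proof}

The next lemma compares the mean of a superadditive quantity with its linear growth. Bounds of this type are familiar from first-passage percolation \cite{Al97}, where they carry a logarithmic factor that we cannot afford.

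\begin{lemma} \label{L:mean}
There is a $B>0$ such that $e_n(h_c)\ge-B\sqrt n$ for all $n\ge n_0$.
\end{lemma}

\begin{proof}
Take $h=h_c$ and suppose the statement is false. Then there are arbitrarily large $n$ for which
\[
  R:=-\frac{e_n}{\sqrt n}=\max_{n_0\le m\le n}\left(-\frac{e_m}{\sqrt m}\right).
\]
Along these $n$ we have $R\to\infty$, and $R=o(\sqrt n)$ by Lemma \ref{L:reduce}. Fix a large such $n$, and for $0\le x\le y\le n$ put
\[
  D_{x,y}=\EE(Y_{0,n}-e_n\mid\omega_{x+1},\dots,\omega_y).
\]
Let $n_0\le x\le y\le n-n_0$. Taking this conditional expectation in the inequality $Y_{0,n}\ge Y_{0,x}+Y_{x,y}+Y_{y,n}$ gives
\begin{align}
  Y_{x,y}&\le D_{x,y}+e_n-e_x-e_{n-y}\notag\\
  &\le D_{x,y}+R\left(\sqrt x+\sqrt{n-y}-\sqrt n\right)\notag\\
  &\le D_{x,y}+R\left(\sqrt x-\frac y{2\sqrt n}\right).\label{E:drift}
\end{align}
For every interval $[s,t]\subset[0,n]$ we also have
\begin{equation} \label{E:Cairoli}
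  \EE\max_{s\le x\le y\le t}D_{x,y}^2\le16\,\EE D_{s,t}^2\le16\sigma^2(t-s).
\end{equation}
The first inequality is Cairoli's \cite{Ca70}. To see it, note that $D_{x,t}$ is a martingale as $x$ decreases, and that by independence
\[
  |D_{x,y}|\le\EE\Big(\max_{s\le x'\le t}|D_{x',t}|\ \Big|\ \omega_{s+1},\dots,\omega_y\Big);
\]
now apply Doob's $L^2$ inequality twice. The second inequality holds because $D_{s,t}\in\mL_{t-s}$ has mean 0.

Let $N$ be the largest power of 2 with $N\le n-2n_0$, so that $N\ge n/3$. Put $S_m=\max_{0\le x\le y\le m}Y_{x,y}\ge0$. We claim that
\begin{equation} \label{E:SN}
  \EE S_N\le41\sigma\sqrt n.
\end{equation}
For $m$ a power of 2 with $2\le m\le N/2$, let
\[
  S_m'=\max\{Y_{x,y}^+:0\le x\le y\le2m,\ y-x>m/2\}.
\]
Set $d=\lceil m^2/(16n)\rceil$, and divide the pairs $(x,y)$ in this maximum into groups according to the value of $\lfloor x/d\rfloor$. There are at most $2m/d+1\le33n/m$ groups. By translation invariance, a given group may be moved so that
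\[
  n_0\le x\le n_0+d-1,\qquad m/2<y\le n_0+2m\le n-n_0.
\]
Then $\sqrt x\le\sqrt{n_0}+m/(4\sqrt n)$, and \eqref{E:drift} gives $Y_{x,y}\le D_{x,y}+R\sqrt{n_0}$. We apply \eqref{E:Cairoli} on $[n_0,n_0+2m]$ and sum the second moments over the groups, obtaining
\[
  \EE S_m'\le R\sqrt{n_0}+\left(\frac{33n}m\cdot32\sigma^2m\right)^{1/2}\le34\sigma\sqrt n
\]
for large $n$, uniformly in $m$. A pair in $[0,2m]$ with $y-x\le m/2$ lies in one of the intervals $[0,m]$, $[m/2,3m/2]$, $[m,2m]$. Hence by \eqref{E:max},
\[
  \EE S_{2m}\le\max\left(\EE S_m,\,34\sigma\sqrt n\right)+\sigma\sqrt{8m}.
\]
By \eqref{E:crude} we have $\EE S_2\le2\sigma$. Iterating and summing the geometric series gives $\EE S_N\le34\sigma\sqrt n+7\sigma\sqrt N$, which proves \eqref{E:SN}.

Now consider the translate of $G_N$ to the interval $[n_0,n_0+N]$. If $x$ is within $10^{-3}n$ of the left endpoint and $y$ is within $10^{-3}n$ of the right endpoint, then $\sqrt x\le\sqrt n/20$ and $y\ge0.3n$. For such pairs \eqref{E:drift} gives $Y_{x,y}\le D_{x,y}-R\sqrt n/10$. For all other pairs the penalty subtracted in $G_N$ is at least $A\sqrt n/32$. By \eqref{E:Cairoli} and \eqref{E:SN},
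\[
  \EE G_N\le4\sigma\sqrt n+41\sigma\sqrt n-\min\left(\frac R{10},\frac A{32}\right)\sqrt n.
\]
For large $n$ this is less than $-17\sigma\sqrt n$, contradicting Lemma \ref{L:criterion}.
\end{proof}

The truncation in the next proof follows Hartman and Wintner \cite{HW41}.

\begin{lemma} \label{L:LIL}
Suppose that $F'(h_c+)=0$. Then there is a finite function $\psi\le\Phi$ with $\psi(n)/\sqrt n\to\infty$ such that at $h=h_c$, almost surely,
\[
  Y_{0,n}\ge-\psi(n)/8\quad\text{for all large }n.
\]
\end{lemma}

\begin{proof}
Let $c$ be such that \eqref{E:dyadic} converges, and put $\bar g_k=\min_j(g_j+|j-k|)$. Then $\bar g_k\le g_k$ and $|\bar g_{k+1}-\bar g_k|\le1$, and $\bar g_k\le k$ because $g_0=0$. Moreover
\[
  \sum_ke^{-c\bar g_k}\le\sum_je^{-cg_j}\sum_ke^{-c|j-k|}<\infty,
\]
so $\bar g_k\to\infty$. Let $r_k=\sqrt{2^k\bar g_k}$, and define $\psi(n)=r_k$ for $2^k\le n<2^{k+1}$. Below, $m$ denotes a power of 2 with $m\ge n_0$.

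\emph{Step 1. The variance of $Y_{0,m}$ is $o(m)$.} By convexity,
\[
  Y_{0,m}-Y_{0,m}^{(i)}\le\mu_{0,m}(i\in\tau)(\omega_i-\omega_i').
\]
So \eqref{E:ES} gives, for every $t>0$,
\[
  \frac1m\Var Y_{0,m}\le t^2\rho_m(h_c)+\EE\left((\omega_0-\omega_0')^2;\,|\omega_0-\omega_0'|>t\right).
\]
By \eqref{E:density}, $\rho_m(h_c)\to0$. Let $m\to\infty$ and then $t\to\infty$.

\emph{Step 2. The minimum over the endpoint.} Let
\[
  U_m=\min_{n_0\le y\le n_0+m}Y_{0,y}\in\mL_{2m},
\]
and let $U_{m,z}$ be its translate with starting point $z$. By \eqref{E:super} we have $U_{2m}\ge\min(U_m,\,Y_{0,m}+U_{m,m})$. Applying \eqref{E:max} to the negatives, and using Lemma \ref{L:mean},
\[
  \EE U_{2m}\ge\EE U_m-B\sqrt m-\sigma\sqrt{6m}.
\]
Summing over powers of 2 shows that $\EE U_m/\sqrt m$ is bounded below.

\emph{Step 3. Exponential moments.} A hat will indicate that every $\omega_i$ has been truncated to $[-\sqrt m,\sqrt m]$. For $U\in\mL_{2m}$,
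\[
  \EE|U-\hat U|\le2m\,\EE(|\omega_0|-\sqrt m)^+=o(\sqrt m).
\]
If the sites are revealed one at a time, the martingale differences of $\hat U$ are bounded by $2\sqrt m$ and have conditional variance at most $\sigma^2$. Since $e^{-x}\le1-x+x^2e^{|x|}/2$, it follows that for every $a>0$,
\begin{equation} \label{E:expmom}
  \EE\exp\left(-\frac{a(\hat U-\EE\hat U)}{\sqrt m}\right)
  \le\left(1+\frac{a^2e^{2a}\sigma^2}{2m}\right)^{2m}\le\exp(a^2e^{2a}\sigma^2).
\end{equation}
By Step 1, $(\hat Y_{0,m}-e_m)/\sqrt m\to0$ in probability. Inequality \eqref{E:expmom}, with $2a$ in place of $a$, supplies uniform integrability, so $\EE\exp(-a(\hat Y_{0,m}-e_m)/\sqrt m)\to1$. Together with Lemma \ref{L:mean} and Step 2, this shows that for each fixed $a\ge1$ there is a $C_a$ such that for all large $m$,
\begin{equation} \label{E:blocks}
  \EE e^{-a\hat Y_{0,m}/\sqrt m}\le e^{a(B+1)},\qquad\EE e^{-a\hat U_m/\sqrt m}\le C_a.
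\end{equation}
What matters is that the first exponent is linear in $a$.

\emph{Step 4. Summation over scales.} Let $\epsilon=1/16$ and $\delta=\epsilon/(8B+8)$, and fix $a\ge1$ with $a\epsilon\delta/2\ge c+1$. For large $k$ let $q$ be the power of 2 with $\delta^2\bar g_k\le q<2\delta^2\bar g_k$, and let $m=2^k/q$. Then $m\to\infty$ with $k$. Each $n\in[2^k,2^{k+1})$ can be written as $jm+y$ with $0\le j<2q$ and $n_0\le y<n_0+m$. By \eqref{E:super}, $Y_{0,n}\ge H_j-\Sigma_k$, where
\[
  H_j=\sum_{i=0}^{j-1}\hat Y_{im,(i+1)m}+\hat U_{m,jm},\qquad
  \Sigma_k=\sum_{i=1}^{2^{k+2}}(|\omega_i|-\sqrt m)^+.
\]
The summands of $H_j$ are independent, and $r_k/\sqrt m=\sqrt{q\bar g_k}\ge\delta\bar g_k$. So \eqref{E:blocks} gives
\begin{align*}
  \PP\Big(\min_{j<2q}H_j\le-\epsilon r_k\Big)
  &\le2qC_a\exp\big(2qa(B+1)-a\epsilon\delta\bar g_k\big)\\
  &\le C_a\bar g_ke^{-(c+1)\bar g_k},
\end{align*}
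which is summable in $k$. Next let $t_k=\sqrt{2^k/\bar g_k}$, so that $t_k=2^k/r_k$ and $t_k\le\sqrt m$. By Markov's inequality,
\[
  \PP(\Sigma_k>\epsilon r_k)\le\frac{4t_k}\epsilon\,\EE(|\omega_0|;\,|\omega_0|>t_k).
\]
Since $t_{k+1}/t_k\to\sqrt2$, the sum of those $t_k$ which are less than $x$ is $O(x)$. As $\EE\omega_0^2<\infty$, these probabilities are summable as well. By the Borel--Cantelli lemma, almost surely $Y_{0,n}\ge-2\epsilon r_k$ for all large $k$ and all $n\in[2^k,2^{k+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The necessity of the condition is Theorem \ref{T:necessary}(i), proved below, so we prove sufficiency. By Lemma \ref{L:criterion}, $h_c$ is finite. Suppose that $F'(h_c+)=0$, take $h=h_c$, and let $\psi$ be as in Lemma \ref{L:LIL}.

Let $\ell\ge n_0$ and $0<z<N$. If $\tau$ has no point in $(z-\ell,z+\ell)$, then it has consecutive points $x\le z-\ell$ and $y\ge z+\ell$. By \eqref{E:super} and $h_c\le0$, the $\mu_{0,N}$-probability that a given such $x$ and $y$ are consecutive points of $\tau$ is
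\[
  \frac{Z_{0,x}K(y-x)e^{h+\omega_y}Z_{y,N}}{Z_{0,N}}\le\frac{K(y-x)e^{\omega_y}}{Z_{x,z}Z_{z,y}}.
\]
Since $\Phi$ is nondecreasing and $\psi\le\Phi$, we have $K(y-x)\le e^{-\psi(z-x)/2-\psi(y-z)/2}$. Summing over $x$ and $y$ and using translation invariance,
\[
  \EE\,\mu_{0,N}\big(\tau\cap(z-\ell,z+\ell)=\emptyset\big)\le\EE\min(\Xi_\ell,1),
\]
where
\[
  \Xi_\ell=\Big(\sum_{i\ge\ell}e^{-\psi(i)/2-Y_{-i,0}}\Big)\Big(\sum_{j\ge\ell}e^{-\psi(j)/2+\omega_j-Y_{0,j}}\Big).
\]
By reflection, the sequences $\{Y_{-i,0}-\omega_0\}_{i\ge n_0}$ and $\{Y_{0,i}-\omega_i\}_{i\ge n_0}$ have the same law. Also $\omega_j=o(\sqrt j)$ a.s. Lemma \ref{L:LIL} therefore shows that both series converge a.s., and we can fix $\ell$ with $\EE\min(\Xi_\ell,1)\le1/2$.

The expected number of $z\in(0,N)$ at distance less than $\ell$ from $\tau$ is then at least $(N-1)/2$. The number of such $z$ is at most $2\ell|\tau|$, so $\liminf_N\rho_N(h_c)\ge1/(4\ell)$. This contradicts \eqref{E:density}. Hence $F'(h_c+)>0$.
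\end{proof}

We now drop the assumptions on $\sigma$ and on \eqref{E:dyadic}. As in \cite{AW90}, the next proof uses a translation-invariant joint law for the disorder and the configuration. No correlation inequality is needed.

\begin{proof}[Proof of Theorem \ref{T:necessary}]
We assume that $h_c>-\infty$ and $\rho:=F'(h_c+)>0$. Let $n_k$ maximize $K$ on $[2^k,2^{k+1})$, and put
\[
  \phi_k=-\log K(n_k),\qquad g_k'=\phi_k^2/2^k.
\]
For $T>0$ let $w(x)=\min(x^+,T)$ and $H_T=\EE w(\omega_0)^2>0$. We will find a constant $c_0$, not depending on $T$, such that
\begin{equation} \label{E:goal}
  \sum_k\exp(-c_0g_k'/H_T)<\infty\quad\text{for every }T>0.
\end{equation}

This suffices. Indeed, suppose that $\sum_ke^{-cg_k'}<\infty$. Then $g_k'\to\infty$, so for large $k$,
\[
  e^{-\Phi(2^k)}\le\sum_{j\ge k}2^je^{-\phi_j}\le\sup_{j\ge k}e^{-\phi_j/2}.
\]
Thus $4g_k\ge\inf_{j\ge k}2^{j-k}g_j'$. Apart from finitely many terms, $\sum_ke^{-4cg_k}$ is then bounded by $\sum_j\sum_{i\ge0}\exp(-c2^ig_j')$, taken over large $j$, which is finite. This gives (i). It also gives (ii), because $H_T\to\infty$ as $T\to\infty$ when $\EE(V_1^+)^2=\infty$.

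In proving \eqref{E:goal} we may restrict $k$ to the set $\mathcal K=\{k:g_k'\le k\}$, since the other terms are summable. We may also assume that $\mathcal K$ is infinite.

\emph{Step 1. A pinned state at $h_c$.} By \eqref{E:density} we can choose $h_j\searrow h_c$ and $N_j\to\infty$ with $\rho_{N_j}(h_j)\ge\rho/2$. Sample $\omega$, then sample $\tau$ from $\mu_{0,N_j}$ at $h_j$, and move the origin to an independent uniform point of $\{1,\dots,N_j\}$. Let $\QQ_j$ be the resulting law of $(\omega,\tau)$ on $\RR^\ZZ\times\{0,1\}^\ZZ$. Its $\omega$-marginal is $\PP$, so a subsequence converges weakly to a law $\QQ$, which is translation invariant. Because the marginal is fixed, the convergence extends to any bounded measurable function of $\omega$ multiplied by a local function of $\tau$.

Under $\QQ_j$, given $\omega$ and the event $\{x,y\in\tau\}$, the law of $\tau\cap[x,y]$ is $\mu_{x,y}$ at $h_j$. Passing to the limit, we obtain for $x<y$ with $Z_{x,y}>0$ and every set $\Gamma\subset[x,y]$ containing $x$ and $y$,
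\begin{equation} \label{E:Gibbs}
  \QQ(\tau\cap[x,y]=\Gamma\mid\omega)\le\mu_{x,y}(\tau=\Gamma)\quad\text{a.s.}
\end{equation}
Here and for the rest of the proof, $\mu_{x,y}$ and $Y_{x,y}$ are taken at $h_c$ unless stated otherwise.

Let $\tau^-=\{i\in\tau:\omega_i\le0\}$. We check that $\QQ(0\in\tau^-)>0$. In the $j$th finite system, let $p_i(x)$ be the probability of $\{i\in\tau\}$ when $\omega_i$ is set equal to $x$. Then $p_i(x)$ is nondecreasing and $e^{-x}p_i(x)$ is nonincreasing. Fix $t>0$ with $\PP(\omega_0>t)\le\rho/4$. We have
\[
  \EE p_i(t)\ge\EE p_i(\omega_i)-\rho/4,\qquad p_i(x)\ge e^{x-t}p_i(t)\quad\text{for }x\le0.
\]
Since $p_i(t)$ is independent of $\omega_i$, averaging over $i$ gives
\[
  \QQ_j(0\in\tau^-)\ge\frac\rho4\,e^{-t}\,\EE(e^{\omega_0};\,\omega_0\le0),
\]
and this positive bound passes to $\QQ$. By the ergodic theorem, $n^{-1}|\tau^-\cap(0,n]|$ converges $\QQ$-a.s.\ to a limit $\Delta$ with positive mean. Fix $\epsilon\in(0,1)$ with $\QQ(\Delta>\epsilon)>\epsilon$, and let $J=\lceil2/\epsilon\rceil$.

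\emph{Step 2. Repelling stretches have summable probabilities.} For $k\in\mathcal K$ write $n=n_k$ and $I_k=(Jn,2Jn]$. Let $\mP_k$ be the set of pairs $x<y$ in $I_k$ with $y-x$ divisible by $n$, so that $|\mP_k|\le J^2n$. Put $\lambda_{x,y}=|\tau^-\cap(x,y]|$ and
\[
  \Lambda_k=\frac1{n^2}\sum_{(x,y)\in\mP_k}\one_{\{x,y\in\tau\}}\lambda_{x,y},\qquad
  \Theta_k=\frac1{n^2}\sum_{(x,y)\in\mP_k}\langle\lambda_{x,y}\rangle_{x,y}.
\]
The variable $\Theta_k$ depends only on the disorder in $I_k$, and $E^\QQ(\Lambda_k\mid\omega)\le\Theta_k$ by \eqref{E:Gibbs}.

On the event $\{\Delta>\epsilon\}$, for all large $k$, the interval $I_k$ contains at least $\epsilon Jn\ge2n$ points of $\tau$, and $\lambda_{x,y}\ge\epsilon n$ for all $(x,y)\in\mP_k$. There are only $n$ residue classes modulo $n$, so at least $n$ pairs in $\mP_k$ have both endpoints in $\tau$. Hence $\Lambda_k\ge\epsilon$ for all large $k$ on this event. By the conditional form of Fatou's lemma,
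\[
  \liminf_k\Theta_k\ge\epsilon\,\QQ(\Delta>\epsilon\mid\omega)\quad\text{a.s.}
\]
The right side has mean greater than $\epsilon^2$. So with positive probability, only finitely many of the events $\{\Theta_k\le\epsilon^2\}$ occur. The intervals $I_k$ with $k$ of a given parity are disjoint, so the corresponding events are independent. The second Borel--Cantelli lemma now yields
\begin{equation} \label{E:BC}
  \sum_{k\in\mathcal K}\PP(\Theta_k\le\epsilon^2)<\infty.
\end{equation}

\emph{Step 3. A lower bound for these probabilities.} Let $\nu$ be the law of $\omega_0$, and let $p=\PP(\omega_0\le0)>0$ and $\bar w=\EE w(\omega_0)$. For $0<\delta\le1/T$ define a probability measure $\tilde\nu$ by
\[
  \frac{d\tilde\nu}{d\nu}(x)=1-\delta w(x)+\frac{\delta\bar w}p\one_{\{x\le0\}}.
\]
Since $\tilde\nu((-\infty,0])=p+\delta\bar w\le1$, this density is at most $1/p$. We write $\tilde\PP,\tilde\EE$ when the disorder in $I_k$ is i.i.d.\ with law $\tilde\nu$.

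The two laws can be coupled as follows, independently at each site. Draw $\tilde\omega_i$ from $\tilde\nu$. If $\tilde\omega_i\le0$, then with probability $\delta\bar w/(p+\delta\bar w)$ draw $\omega_i$ afresh from the law $w\,d\nu/\bar w$. In all other cases let $\omega_i=\tilde\omega_i$. Then $\omega_i$ has law $\nu$, and since $xw(x)\ge w(x)^2$,
\[
  \EE(\omega_i-\tilde\omega_i\mid\tilde\omega)\ge\delta H_T\one_{\{\tilde\omega_i\le0\}}.
\]
Bounding the convex function $Y_{x,y}$ below by its tangent plane at $\tilde\omega$, we obtain for $(x,y)\in\mP_k$ that
\[
  0\ge e_{y-x}\ge\tilde\EE Y_{x,y}+\delta H_T\,\tilde\EE\langle\lambda_{x,y}\rangle_{x,y}.
\]
The configuration made entirely of excursions of length $n$ shows that
\[
  \tilde\EE Y_{x,y}\ge-J(\phi_k+C_2),\qquad\text{where }C_2=|h_c|+\EE|\omega_0|/p.
\]
Summing over $\mP_k$ gives $\tilde\EE\Theta_k\le J^3(\phi_k+C_2)/(n\delta H_T)$. We choose
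\[
  \delta=\frac{2J^3(\phi_k+C_2)}{\epsilon^2nH_T},
\]
which is at most $1/T$ for large $k\in\mathcal K$. Then $\tilde\PP(\Theta_k\le\epsilon^2)\ge1/2$ by Markov's inequality. Further,
\[
  \int\Big(\frac{d\tilde\nu}{d\nu}\Big)^2d\nu=1+\delta^2\Big(H_T+\frac{\bar w^2}p\Big)\le\exp\Big(\frac{2\delta^2H_T}p\Big).
\]
Since $I_k$ has $Jn$ sites, the Cauchy--Schwarz inequality gives
\[
  \PP(\Theta_k\le\epsilon^2)\ge\frac14\exp\left(-\frac{2Jn\delta^2H_T}p\right)
  \ge\frac14\exp\left(-\frac{16J^7}{p\epsilon^4}\cdot\frac{g_k'+C_2^2}{H_T}\right).
\]
With \eqref{E:BC} this proves \eqref{E:goal}, for $c_0=16J^7/(p\epsilon^4)$.
\end{proof}

For the shift of the critical point we use the fractional moment method of Derrida, Giacomin, Lacoin and Toninelli \cite{DGLT09}, including their choice of an exponent close to 1. We cut the polymer at its long excursions, so that no pointwise estimate on $K$ is required.

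\begin{proof}[Proof of Theorem \ref{T:shift}]
The annealed system is the system without disorder, with $h$ replaced by $h+\log M_V(\beta)$. Its critical point therefore corresponds to $h=-\log M_V(\beta)$. Let
\[
  \xi_i=\frac{e^{\omega_i}}{M_V(\beta)},\qquad v_i=\one_{\{\omega_i>0\}}-\PP(\omega_0>0),\qquad\chi=\EE\xi_0v_0>0.
\]
For a large integer $\ell$ put
\[
  \eta=\frac1\ell\sum_jjK(j),\qquad\delta=\frac{3\eta}\chi,\qquad\theta=1-\frac1{\log\ell},\qquad s=\frac\theta{1-\theta}.
\]
We take $h=\eta-\log M_V(\beta)$, so that a contact at $i$ has weight $e^\eta\xi_i$. It is enough to show that $F(h)\le0$.

Let $Z_n^\ell$ be the contribution to $Z_{0,n}$ from configurations with no excursion longer than $\ell$, and let $\Pi_n=\prod_{i=1}^n(1-\delta v_i)$. Then $\EE(\Pi_nZ_n^\ell)$ is a partition function without disorder, with weight $e^\eta(1-3\eta)$ for each contact. Since $e^x\le1+2x$ on $[0,1]$,
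\[
  e^\eta(1-3\eta)\sum_{j\le\ell}K(j)e^{j/\ell}\le e^{-2\eta}(1+2\eta)\le1.
\]
Thus $e^{n/\ell}\EE(\Pi_nZ_n^\ell)$ is the renewal function of a possibly defective distribution, and so is at most 1. As $\EE v_0=0$, $s\le\log\ell$ and $s\delta\to0$, we have
\[
  \EE(1-\delta v_0)^{-s}=1+O\big(\ell^{-2}\log^2\ell\big).
\]
H\"older's inequality now gives, for large $\ell$ and all $n\ge0$,
\[
  \EE(Z_n^\ell)^\theta\le\big(\EE(\Pi_nZ_n^\ell)\big)^\theta\big(\EE\Pi_n^{-s}\big)^{1-\theta}\le e^{-n/(2\ell)}.
\]
Hence $a_\ell:=\sum_{n\ge0}\EE(Z_n^\ell)^\theta\le3\ell$. For the long excursions, H\"older's inequality gives
\[
  \sum_{j>\ell}K(j)^\theta\le\Big(\sum_{j>\ell}jK(j)\Big)^\theta\Big(\sum_{j>\ell}j^{-s}\Big)^{1-\theta}
  \le\frac{e^2}\ell\Big(\sum_{j>\ell}jK(j)\Big)^\theta.
\]
Therefore $d_\ell:=e^{\theta\eta}\,\EE\xi_0^\theta\sum_{j>\ell}K(j)^\theta$ is $o(1/\ell)$, and we can fix $\ell$ with $a_\ell d_\ell<1$.

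Decompose $Z_{0,N}$ according to the locations of the excursions longer than $\ell$. Each term is a product of independent factors. Using $(\sum x_i)^\theta\le\sum x_i^\theta$ we obtain
\[
  \sum_N\EE Z_{0,N}^\theta\le\sum_{i\ge0}a_\ell(a_\ell d_\ell)^i<\infty.
\]
So $Z_{0,N}\to0$ a.s., and $F(h)\le0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{T:cases}]
For (i), neither the test nor the stated condition is affected by constant factors, so we may assume that $g_k$ is eventually monotone. If $g_k$ is eventually bounded, both fail. Otherwise it is eventually nondecreasing. In that case convergence of \eqref{E:dyadic} forces $ke^{-cg_k}\to0$, and hence $\liminf_kg_k/\log k>0$. The converse is immediate, and Theorem \ref{T:main} gives the result.

For (ii), fix $0<b<b_E$. For very negative $h$ we have $e^{h/2}\sum_nK(n)e^{bn}\le1$, and then
\[
  Y_{0,n}\le-bn+\sum_{i=1}^n(\omega_i+h/2)^+.
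\]
So $F(h)<0$ for very negative $h$. Thus $h_c$ is finite, and since $F$ is convex with $F(h_c)=0$, we have $F'(h_c+)>0$. The inequality $u_c^a(\beta)<u_c^q(\beta)$ follows from Theorem \ref{T:shift} when $M_V(\beta)<\infty$, and from the finiteness of $h_c$ otherwise.
\end{proof}

\end{document}
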